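\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{d}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\nL}{\mathfrak{n}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

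\begin{document}

\title[Contracting flows by averaging]{Contracting flows for relatively Anosov representations by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{relatively Anosov representations, relatively hyperbolic groups, dominated splittings}
\subjclass[2020]{Primary 22E40; Secondary 37D30, 20F67}

\begin{abstract}
Zhu and Zimmer proved that a representation of a relatively hyperbolic group is relatively Anosov, in the sense of boundary maps, exactly when it induces a contracting flow on a bundle over the geodesics of a cusp space. We give a short proof of this theorem. The contracting metric is given by one explicit formula, a weighted average along each geodesic, and no separate construction is needed in the cusps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Labourie~\cite{Lab} and Guichard--Wienhard~\cite{GW} defined Anosov representations of word-hyperbolic groups by asking that a flow on a certain bundle be exponentially contracting. The first versions of this notion for general relatively hyperbolic groups, due to Kapovich--Leeb~\cite{KL} and Zhu~\cite{Zhu}, were phrased instead in terms of limit sets, orbit maps and singular values. A characterization by flows was found by Canary--Zhang--Zimmer~\cite{CZZ} for geometrically finite Fuchsian groups, and then by Zhu--Zimmer~\cite{ZZ} in general. This paper gives a short proof of the theorem of Zhu and Zimmer.

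In all that follows, $(\Gamma,\Pc)$ is a relatively hyperbolic group with Bowditch boundary $\partial(\Gamma,\Pc)$, the field $\Kb$ is $\Rb$ or $\Cb$, $\rho\colon\Gamma\to\SL(d,\Kb)$ is a representation, and $1\leq k\leq d-1$.

\subsection{The definition by boundary maps}
By a \emph{boundary map} we mean a continuous $\rho$-equivariant map
$$
\xi=(\xi^k,\xi^{d-k})\colon\partial(\Gamma,\Pc)\to\Gr_k(\Kb^d)\times\Gr_{d-k}(\Kb^d)
$$
with $\xi^k(x)\oplus\xi^{d-k}(y)=\Kb^d$ whenever $x\neq y$.

\begin{definition}\label{defn:boundary}
We call $\rho$ \emph{$\Psf_k$-Anosov relative to $\Pc$} when it has a boundary map $\xi$ which is \emph{strongly dynamics-preserving}. This means that whenever $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, with $\gamma_n\in\Gamma$ and $x,y\in\partial(\Gamma,\Pc)$, we have $\rho(\gamma_n)V\to\xi^k(x)$ locally uniformly on the set of $k$-planes $V$ transverse to $\xi^{d-k}(y)$.
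\end{definition}

\subsection{The definition by flows}
Let $X$ be a weak cusp space for $(\Gamma,\Pc)$, see Section~\ref{sec:cusp}. The space $\Gc(X)$ of unit speed geodesic lines $\sigma\colon\Rb\to X$ carries the flow $\phi^t\sigma=\sigma(\cdot+t)$. We write $\sigma^\pm\in\partial(\Gamma,\Pc)$ for the endpoints of $\sigma$. A boundary map splits the trivial bundle $\Gc(X)\times\Kb^d$ into the subbundles
$$
\Theta(\sigma):=\xi^k(\sigma^+)\quad\text{and}\quad\Xi(\sigma):=\xi^{d-k}(\sigma^-).
$$
These are constant along flow lines, so $\phi^t$ lifts to a flow $\psi^t(\sigma,f)=(\phi^t\sigma,f)$ on $\Hom(\Xi,\Theta)$. All of these objects descend to the quotient by $\Gamma$, but we will work upstairs. Thus a \emph{metric} is a continuous family of norms $\norm{\cdot}_\sigma$ on $\Kb^d$, induced by inner products, such that $\norm{\rho(\gamma)v}_{\gamma\sigma}=\norm{v}_\sigma$ for all $\gamma\in\Gamma$. A metric induces operator norms on $\Hom(\Xi,\Theta)$.

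\begin{definition}
We call $\rho$ \emph{$\Psf_k$-Anosov relative to $X$} when there are a boundary map, a metric, and constants $C,c>0$ for which $\psi^t$ has norm at most $Ce^{-ct}$ on every fiber of $\Hom(\Xi,\Theta)$, for every $t\geq0$.
\end{definition}

\begin{theorem}[{Zhu--Zimmer \cite[Th.\ 1.3]{ZZ}; see Sections~\ref{sec:returning} and~\ref{sec:metric}}]\label{thm:main}
For any relatively hyperbolic group $(\Gamma,\Pc)$ and any representation $\rho\colon\Gamma\to\SL(d,\Kb)$, these conditions are equivalent:
\begin{enumerate}
\item $\rho$ is $\Psf_k$-Anosov relative to $\Pc$,
\item $\rho$ is $\Psf_k$-Anosov relative to some weak cusp space for $(\Gamma,\Pc)$,
\item $\rho$ is $\Psf_k$-Anosov relative to every Groves--Manning cusp space for $(\Gamma,\Pc)$.
\end{enumerate}
\end{theorem}

Groves--Manning cusp spaces are weak cusp spaces, so (3) implies (2). The hard implication is (1)$\implies$(3), where a metric has to be produced over a non-compact base. A Groves--Manning cusp space contains $\Gamma$ as a set of vertices, and we will show that for a suitable $c>0$ one can take
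\begin{equation}\label{eqn:metric}
\norm{Y+Z}_\sigma^2:=\sum_{t\,:\,\sigma(t)\in\Gamma}\exp\big(-e^{\abs{t}}\big)\Big(e^{2ct}\norm{\rho(\sigma(t))^{-1}Y}^2+\norm{\rho(\sigma(t))^{-1}Z}^2\Big),
\end{equation}
where $Y\in\Theta(\sigma)$, $Z\in\Xi(\sigma)$, and the norms on the right are Euclidean. The weight $\exp(-e^{\abs{t}})$ has two relevant properties. It decays fast enough for the sum to converge. It is also log-concave, and this turns contraction between the times at which $\sigma$ visits $\Gamma$ into contraction at all times.

\subsection{Earlier work}
We keep the overall plan of~\cite{ZZ}, which is to bound the singular values of peripheral elements and then to build a metric. No result of that paper is assumed. The arguments differ in three ways.

First, the metric in~\cite[Sec.\ 9]{ZZ} comes from a thick-thin decomposition. There $\Kb^d$ is split into three subbundles and each cusp excursion is cut into thirds. The norm is rescaled on the outer thirds and follows a geodesic in the space of inner products on the middle third, and contraction is checked case by case. We replace all of this by Equation~\eqref{eqn:metric} and a short inequality, Lemma~\ref{lem:average}. Averaging along orbits is the classical way to build adapted norms over a compact base, see for instance~\cite{Gou}, and Lemma~\ref{lem:average} is a coarse form of a basic fact about totally positive kernels~\cite{Kar}. We have not seen these ideas applied to the present problem.

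Second, a single block diagonalization, Lemma~\ref{lem:block}, gives both the implication (2)$\implies$(1) and the comparison between contraction and singular values. That comparison is due to Tsouvalas~\cite{Tso} for hyperbolic groups and appears in~\cite[Prop.\ 6.5]{CZZ} and~\cite[Sec.\ 9]{ZZ}. In~\cite{ZZ} the two statements are proved separately, by following the singular subspaces of long products.

Third, our proof of the peripheral estimate has the same outline as~\cite[Secs.\ 7--8]{ZZ}, but lighter tools. Burnside's theorem and a commutator inequality take the place of the Levi decomposition, a theorem of Prasad~\cite{Pra}, and the Margulis lemma. The Tarski--Seidenberg theorem, applied as in H\"ormander's treatment of hypoelliptic polynomials~\cite[Ch.\ XI]{Hor}, takes the place of the Nullstellensatz for regulous functions~\cite{FHMM}.

Among later work, Wang~\cite[Cor.\ 1.5]{Wang} used the results of~\cite{ZZ} on peripheral subgroups to obtain a version of Theorem~\ref{thm:main} for all Gromov models, and Wang--Yao--Zhang~\cite{WYZ} adapted the thick-thin construction to another flow space.

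\subsection{Outline of the proof}
Section~\ref{sec:prelims} collects background. Section~\ref{sec:returning} proves (2)$\implies$(1) and shows that, under (1), the contraction between two visits to $\Gamma$ is controlled by a ratio of singular values. Section~\ref{sec:peripheral} shows that this ratio decays polynomially on peripheral subgroups. Section~\ref{sec:metric} deduces exponential contraction between visits and then averages.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
An unadorned $\norm{\cdot}$ is the Euclidean norm or its operator norm. We use $\lesssim$ and $\asymp$ for inequality and equality up to positive multiplicative constants. A sequence in $\Gamma$ is \emph{escaping} if it eventually leaves every finite set. For $g\in\GL(d,\Cb)$ with singular values $\mu_1(g)\geq\dots\geq\mu_d(g)$, put
$$
\delta(g):=\frac{\mu_{k+1}(g)}{\mu_k(g)}\in(0,1].
$$
This function is continuous. Since $\mu_j(agb)\leq\norm{a}\norm{b}\mu_j(g)$, we have
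\begin{equation}\label{eqn:coarse}
\delta(agb)\asymp\delta(g)\quad\text{for $a,b$ in a fixed compact subset of }\GL(d,\Cb).
\end{equation}

\subsection{Weak cusp spaces}\label{sec:cusp}
As in~\cite{ZZ}, the group $\Gamma$ is finitely generated, $\Pc$ is a finite collection of finitely generated infinite subgroups, and $\partial(\Gamma,\Pc)$ is perfect. A \emph{weak cusp space} is a proper geodesic Gromov-hyperbolic space $X$, lying in a bounded neighborhood of the union of its geodesic lines, with a properly discontinuous isometric action of $\Gamma$. The action on $\partial_\infty X$ is required to be geometrically finite, with the conjugates of the groups in $\Pc$ as its maximal parabolic subgroups. Then $\partial_\infty X$ is equivariantly identified with $\partial(\Gamma,\Pc)$, see~\cite{Bow}, and $\gamma_n\to x$ means that $\gamma_nx_0\to x$ for a base point $x_0\in X$.

We give $\Gc(X)$ the topology of locally uniform convergence and use the following standard facts, see~\cite[Ch.\ III.H]{BH} and~\cite{Bow}.
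\begin{itemize}
\item[(H1)] The map $\sigma\mapsto\sigma(0)$ is proper and the maps $\sigma\mapsto\sigma^\pm$ are continuous. If $\sigma_n\to\sigma$ and $t_n\to\pm\infty$, then $\sigma_n(t_n)\to\sigma^\pm$.
\item[(H2)] Distinct boundary points are joined by a geodesic line. If $\sigma_n^+$ and $\sigma_n^-$ converge to distinct points, then all the lines $\sigma_n$ meet a fixed ball.
\item[(H3)] An escaping sequence has a subsequence with $\gamma_n\to x$ and $\gamma_n^{-1}\to y$ for some $x,y$. In that case $\gamma_nz\to x$ for every boundary point $z\neq y$.
\item[(H4)] If $g\in P\in\Pc$ has infinite order, then $g^n$ and $g^{-n}$ both converge to the fixed point of $P$.
\end{itemize}

\subsection{Groves--Manning cusp spaces}
Let $S$ be a finite symmetric generating set of $\Gamma$ such that $S\cap P$ generates $P$ for each $P\in\Pc$. Write $\ell_S$ and $\ell_P$ for the word lengths on $\Gamma$ and $P$ given by $S$ and $S\cap P$. The \emph{horoball} over a coset $\gamma P$ is the graph with vertices $(v,n)$, where $v\in\gamma P$ and $n\geq1$ is an integer called the \emph{level}. It has a vertical edge from $(v,n)$ to $(v,n+1)$, and a horizontal edge from $(v,n)$ to $(v',n)$ when $0<\ell_P(v^{-1}v')\leq2^{n-1}$. The \emph{Groves--Manning cusp space} $X$ is the Cayley graph of $(\Gamma,S)$ with all these horoballs glued in along level one, every edge having length one. It is a weak cusp space by~\cite[Th.\ 3.25]{GM}.

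For $\sigma\in\Gc(X)$ we consider the set of \emph{visit times}
$$
T(\sigma):=\{t\in\Rb:\sigma(t)\in\Gamma\}.
$$
Any two of its elements differ by an integer.

\begin{lemma}\label{lem:GM}
In a Groves--Manning cusp space $X$:
\begin{enumerate}
\item $T(\sigma)\neq\varnothing$ for every $\sigma\in\Gc(X)$.
\item If $s<t$ are consecutive in $T(\sigma)$, then $\sigma(s)^{-1}\sigma(t)\in S\cup\bigcup_{P\in\Pc}P$.
\item If $P\in\Pc$ and $g\in P\smallsetminus\{\id\}$, then $\dist_X(\id,g)\leq2\log_2\ell_P(g)+3$.
\item If $\gamma\in\Gamma$ and $n=\dist_X(\id,\gamma)$, then $\ell_S(\gamma)\leq n2^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A line that misses $\Gamma$ stays in one horoball. It cannot go down a level, run horizontally and come back up, as it is shorter to stay at the upper level. So after a descent it never ascends. The level is a positive integer, so it must be constant near at least one end of the line. But six horizontal edges can be replaced by at most five edges passing through the next level, a contradiction.

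(2) The segment $\sigma([s,t])$ is an edge of the Cayley graph or lies in one horoball.

(3) Go up $\lceil\log_2\ell_P(g)\rceil$ levels, cross one horizontal edge, and come down.

(4) A path of length $n$ from $\id$ stays at levels at most $n+1$, so each of its edges changes the underlying group element by a word of length at most $2^n$.
\end{proof}

\subsection{Contraction as a dominated splitting}
The following reformulation is standard, compare~\cite[Prop.\ 2.3]{BCLS}.

\begin{observation}\label{obs:dominated}
Fix a boundary map, a metric, $\sigma\in\Gc(X)$ and $t\geq0$. Then $\psi^t$ has norm at most $Ce^{-ct}$ on the fiber over $\sigma$ if and only if
\begin{equation}\label{eqn:dominated}
\frac{\norm{Y}_{\phi^t\sigma}}{\norm{Z}_{\phi^t\sigma}}\leq Ce^{-ct}\,\frac{\norm{Y}_\sigma}{\norm{Z}_\sigma}\quad\text{for all non-zero }Y\in\Theta(\sigma),\ Z\in\Xi(\sigma).
\end{equation}
\end{observation}

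\begin{proof}
Taking $Y=f(Z)$ in Equation~\eqref{eqn:dominated} gives $\norm{f}_{\phi^t\sigma}\leq Ce^{-ct}\norm{f}_\sigma$. Conversely, given $Y$ and $Z$, let $f$ send $Z$ to $Y$ and vanish on the $\norm{\cdot}_\sigma$-orthogonal complement of $Z$ in $\Xi(\sigma)$. Then $\norm{f}_\sigma=\norm{Y}_\sigma/\norm{Z}_\sigma$, while $\norm{f}_{\phi^t\sigma}\geq\norm{Y}_{\phi^t\sigma}/\norm{Z}_{\phi^t\sigma}$.
\end{proof}

\section{Contraction along returning geodesics}\label{sec:returning}

In this section $X$ is a weak cusp space and $\xi$ is a boundary map. Each $\gamma\in\Gamma$ determines a norm $\abs{v}_\gamma:=\norm{\rho(\gamma)^{-1}v}$ on $\Kb^d$. For $\sigma\in\Gc(X)$ and $\gamma,\eta\in\Gamma$, define
$$
\kappa_\sigma(\gamma,\eta):=\max_{Y\in\Theta(\sigma)\smallsetminus\{0\}}\frac{\abs{Y}_\eta}{\abs{Y}_\gamma}\ \cdot\max_{Z\in\Xi(\sigma)\smallsetminus\{0\}}\frac{\abs{Z}_\gamma}{\abs{Z}_\eta}.
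$$
This depends on $\sigma$ only through its endpoints, and for all $\zeta\in\Gamma$
\begin{equation}\label{eqn:kappa}
\kappa_{\zeta\sigma}(\zeta\gamma,\zeta\eta)=\kappa_\sigma(\gamma,\eta),\qquad\kappa_\sigma(\gamma,\eta)\leq\kappa_\sigma(\gamma,\zeta)\,\kappa_\sigma(\zeta,\eta).
\end{equation}
We will prove two statements. The first is (2)$\implies$(1) in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:2implies1}
If Equation~\eqref{eqn:dominated} holds for some metric, some $C,c>0$, and all $\sigma$ and $t\geq0$, then $\xi$ is strongly dynamics-preserving.
\end{proposition}

\begin{proposition}\label{prop:comparison}
Suppose that $\xi$ is strongly dynamics-preserving.
\begin{enumerate}
\item $\delta(\rho(\gamma_n))\to0$ for every escaping sequence $(\gamma_n)$ in $\Gamma$.
\item If $X$ is a Groves--Manning cusp space, then there is $C_0>0$ such that
$$
\kappa_\sigma\big(\sigma(s),\sigma(t)\big)\leq C_0\,\delta\big(\rho(\sigma(s)^{-1}\sigma(t))\big)
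$$
for all $\sigma\in\Gc(X)$ and all $s\leq t$ in $T(\sigma)$.
\end{enumerate}
\end{proposition}

Call a sequence $(\sigma_n,t_n,\gamma_n)$ in $\Gc(X)\times\Rb\times\Gamma$ \emph{returning} if $t_n\to+\infty$ and both $\sigma_n$ and $\hat\sigma_n:=\gamma_n^{-1}\phi^{t_n}\sigma_n$ converge in $\Gc(X)$. We denote the limits by $\sigma$ and $\hat\sigma$. The points $\gamma_nx_0$ and $\gamma_n^{-1}x_0$ then stay at bounded distance from $\sigma_n(t_n)$ and $\hat\sigma_n(-t_n)$ respectively, so (H1) gives
\begin{equation}\label{eqn:limits}
\gamma_n\to\sigma^+\quad\text{and}\quad\gamma_n^{-1}\to\hat\sigma^-.
\end{equation}

\begin{lemma}\label{lem:returning}
Any escaping sequence in $\Gamma$ has a subsequence $(\gamma_n)$ which is part of a returning sequence $(\sigma_n,t_n,\gamma_n)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. Fix a boundary point $z\notin\{x,y\}$ and, for large $n$, a line $\sigma_n$ from $z$ to $\gamma_nz$. By (H3), the endpoints of $\sigma_n$ converge to $z,x$ and those of $\gamma_n^{-1}\sigma_n$ converge to $y,z$. By (H2) and (H1) we can parametrize $\sigma_n$, choose $t_n\in\Rb$, and pass to a subsequence so that $\sigma_n$ and $\gamma_n^{-1}\phi^{t_n}\sigma_n$ converge. Now $\sigma_n(t_n)$ is at bounded distance from $\gamma_nx_0$, so it tends to $x$. As $x\neq z=\sigma^-$, this forces $t_n\to+\infty$.
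\end{proof}

\begin{lemma}\label{lem:block}
For a returning sequence, the following are equivalent:
\begin{enumerate}
\item[(a)] $\rho(\gamma_n)V\to\xi^k(\sigma^+)$ locally uniformly for $V$ transverse to $\xi^{d-k}(\hat\sigma^-)$,
\item[(b)] $\kappa_{\sigma_n}(\id,\gamma_n)\to0$.
\end{enumerate}
When they hold, $\kappa_{\sigma_n}(\id,\gamma_n)\asymp\delta(\rho(\gamma_n))$.
\end{lemma}

\begin{proof}
Let $V_0:=\Kb^k\times\{0\}$ and $W_0:=\{0\}\times\Kb^{d-k}$. The splitting $\Theta\oplus\Xi$ is continuous, so there are convergent sequences $h_n,\hat h_n$ in $\GL(d,\Kb)$ carrying $(V_0,W_0)$ to $(\Theta(\sigma_n),\Xi(\sigma_n))$ and to $(\Theta(\hat\sigma_n),\Xi(\hat\sigma_n))$ respectively. Since $\rho(\gamma_n)$ maps the second pair to the first,
$$
g_n:=h_n^{-1}\rho(\gamma_n)\hat h_n=\begin{pmatrix}A_n&0\\0&D_n\end{pmatrix}.
$$
As $h_n$ and $\hat h_n$ converge, we have
$$
\kappa_{\sigma_n}(\id,\gamma_n)=\norm{\rho(\gamma_n)^{-1}|_{\Theta(\sigma_n)}}\,\norm{\rho(\gamma_n)|_{\Xi(\hat\sigma_n)}}\asymp\norm{A_n^{-1}}\norm{D_n}=:\epsilon_n,
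$$
and (a) holds if and only if $g_nV\to V_0$ locally uniformly for $V$ transverse to $W_0$. Such planes $V$ are the graphs of linear maps $f\colon V_0\to W_0$. On these, $g_n$ acts by $f\mapsto D_nfA_n^{-1}$, a linear map of norm $\epsilon_n$. Hence (a) and (b) each say that $\epsilon_n\to0$.

Once $\epsilon_n\leq1$, the $k$ largest singular values of $g_n$ are those of $A_n$ and the others are those of $D_n$. Then $\epsilon_n=\delta(g_n)\asymp\delta(\rho(\gamma_n))$ by Equation~\eqref{eqn:coarse}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2implies1}]
Let $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. It is enough to show that every subsequence has a further subsequence along which the convergence in Definition~\ref{defn:boundary} holds. So we may assume that $(\gamma_n)$ is part of a returning sequence, and then $\sigma^+=x$ and $\hat\sigma^-=y$ by Equation~\eqref{eqn:limits}. The metric is continuous and equivariant, so uniformly in $n$ and $v$
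$$
\norm{v}_{\sigma_n}\asymp\abs{v}_{\id}\quad\text{and}\quad\norm{v}_{\phi^{t_n}\sigma_n}=\norm{\rho(\gamma_n)^{-1}v}_{\hat\sigma_n}\asymp\abs{v}_{\gamma_n}.
$$
Equation~\eqref{eqn:dominated} now gives $\kappa_{\sigma_n}(\id,\gamma_n)\lesssim e^{-ct_n}\to0$, and Lemma~\ref{lem:block} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
By Equation~\eqref{eqn:limits}, every returning sequence satisfies condition (a) of Lemma~\ref{lem:block}. With Lemma~\ref{lem:returning} this proves (1).

If (2) fails, then by invariance there are $\sigma_n$ and $t_n\geq0$ with $\sigma_n(0)=\id$ and $\gamma_n:=\sigma_n(t_n)\in\Gamma$ such that $\kappa_{\sigma_n}(\id,\gamma_n)/\delta(\rho(\gamma_n))\to\infty$. Since $\kappa_{\sigma_n}(\id,\gamma_n)\leq\norm{\rho(\gamma_n)}\norm{\rho(\gamma_n)^{-1}}$, the sequence $(\gamma_n)$ escapes, so $t_n\to\infty$. Also $\sigma_n(0)=\hat\sigma_n(0)=\id$. Hence a subsequence is returning, which contradicts Lemma~\ref{lem:block}.
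\end{proof}

\section{Singular values of peripheral elements}\label{sec:peripheral}

Here we make Proposition~\ref{prop:comparison}(1) quantitative on peripheral subgroups.

\begin{theorem}\label{thm:peripheral}
If $\rho$ is $\Psf_k$-Anosov relative to $\Pc$ and $P\in\Pc$, then there is $\alpha>0$ such that $\delta(\rho(g))\lesssim(1+\ell_P(g))^{-\alpha}$ for $g\in P$.
\end{theorem}

We need four classical results.
\begin{itemize}
\item[(C1)] (Burnside, \cite[Ch.\ XVII, \S3]{Lang}) An irreducible subgroup of $\GL(m,\Cb)$ spans the algebra of all $m\times m$ matrices.
\item[(C2)] (\cite[Th.\ 10.6]{Borel}) A connected nilpotent algebraic subgroup of $\GL(d,\Cb)$ is the direct product of a diagonalizable subgroup and a connected unipotent algebraic subgroup.
\item[(C3)] (Malcev, \cite[Ch.\ II]{Rag}) A discrete subgroup of a simply connected nilpotent Lie group is a cocompact lattice in some closed connected subgroup.
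\item[(C4)] (Tarski--Seidenberg, \cite[App.\ A.2]{Hor}) If $F$ is a positive continuous semialgebraic function on a Euclidean space, then $\max_{\norm{x}=r}F(x)$ is semialgebraic in $r$, hence asymptotic to a constant times a power of $r$ as $r\to\infty$. In particular, if $F$ tends to $0$ at infinity, then $F(x)\lesssim(1+\norm{x})^{-\alpha}$ for some $\alpha>0$.
\end{itemize}

Fix $\rho$ and $P$ as in the theorem and view $H:=\rho(P)$ as a subgroup of $\GL(d,\Cb)$. It is finitely generated, and it is discrete by Proposition~\ref{prop:comparison}(1).

\begin{lemma}\label{lem:eigenvalues}
All eigenvalues of all elements of $H$ have modulus one.
\end{lemma}

\begin{proof}
We may assume that $g\in P$ has infinite order. Let $p$ be the fixed point of $P$ and let $A:=\wedge^k\rho(g)$. Let $M^+$ and $M^-$ be the sums of the generalized eigenspaces of $A$ for the eigenvalues of largest and of smallest modulus. For $v$ outside a proper subspace, the lines $[A^nv]$ accumulate only on lines in $M^+$. The Pl\"ucker vectors $v$ of the planes transverse to $\xi^{d-k}(p)$ lie in no proper subspace, and by (H4) they all satisfy $[A^nv]\to\wedge^k\xi^k(p)$. Thus $\wedge^k\xi^k(p)\subset M^+$. The same argument for $g^{-1}$ gives $\wedge^k\xi^k(p)\subset M^-$, so all eigenvalues of $A$ have the same modulus.

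If $\lambda_1\geq\dots\geq\lambda_d$ are the moduli of the eigenvalues of $\rho(g)$, this says that $\lambda_1\cdots\lambda_k=\lambda_{d-k+1}\cdots\lambda_d$. As $\lambda_j\geq\lambda_{j+1}\geq\lambda_{j+d-k}$ for $1\leq j\leq k$, all the $\lambda_j$ are equal. Their product is one.
\end{proof}

The next lemma is well known. The triangular form goes back to Conze--Guivarc'h~\cite{CG}, and the commutator argument is that of Zassenhaus and Auslander, see~\cite[Ch.\ VIII]{Rag}.

\begin{lemma}\label{lem:nilpotent}
$H$ has a nilpotent subgroup of finite index.
\end{lemma}

\begin{proof}
Conjugate $H$ into block upper triangular form with irreducible diagonal blocks. By (C1), the image of $H$ in a given block contains a basis $b_1,\dots,b_{m^2}$ of the matrix algebra. The functions $h\mapsto\tr(b_ih)$ are linear coordinates on this algebra, and by Lemma~\ref{lem:eigenvalues} they are bounded on the image of $H$. So this image is a bounded group. After a further conjugation, the block diagonal part of $h$ therefore defines a homomorphism $\pi\colon H\to\mathsf{U}(d)$.

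Let $H_1$ be the subgroup generated by all $h\in H$ with $\norm{\pi(h)-\id}<1/4$. Elements of different cosets of $H_1$ have images at least $1/4$ apart in the compact group $\mathsf{U}(d)$. Hence $H_1$ has finite index, and so is generated by a finite set $\Sigma$ of such elements $h$. Conjugation by a suitable block scalar matrix preserves the diagonal blocks and makes the other blocks of the elements of $\Sigma$ as small as we like. Thus we can assume that $\norm{h-\id}<1/4$ for all $h\in\Sigma$.

If $\norm{a-\id}<1/4$ and $\norm{b-\id}<1/4$, then
$$
\norm{[a,b]-\id}=\norm{(ab-ba)a^{-1}b^{-1}}\leq2\left(\tfrac43\right)^2\norm{a-\id}\norm{b-\id}\leq\tfrac89\norm{b-\id}.
$$
Since $H$ is discrete, there is $n$ such that all commutators $[h_1,[h_2,\dots[h_{n-1},h_n]\dots]]$ with $h_i\in\Sigma$ are trivial. Those of length $n-1$ are then central in $H_1$. Dividing by the center and using induction on $n$, we see that $H_1$ is nilpotent.
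\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peripheral}]
Let $\Gsf$ be the identity component of the Zariski closure of $H$. It is nilpotent by Lemma~\ref{lem:nilpotent}. The subgroup $P_0:=P\cap\rho^{-1}(\Gsf)$ has finite index in $P$, so by Equation~\eqref{eqn:coarse} it suffices to treat $g\in P_0$.

By (C2), $\rho(g)=s(g)u(g)$ on $P_0$, where $s$ and $u$ are homomorphisms into a diagonalizable group and a connected unipotent group. By Lemma~\ref{lem:eigenvalues} the group $s(P_0)$ is relatively compact, so
$$
\delta(u(g))\asymp\delta(\rho(g))\to0\quad\text{as $g$ escapes in }P_0.
$$
In particular, only finitely many $g\in P_0$ have $u(g)$ in any given compact set. By (C3) there are a real Lie algebra $\nL$ of nilpotent matrices and a compact set $K\ni\id$ with
$$
u(P_0)\subset\exp(\nL)=u(P_0)K.
$$
The exponential map is a homeomorphism from $\nL$ onto the closed group $\exp(\nL)$, so $\delta(e^N)\to0$ as $N\to\infty$ in $\nL$. Further, $e^N$ is a polynomial in $N$, and singular values are semialgebraic functions of the real and imaginary parts of the entries of a matrix. So (C4) provides $\alpha>0$ with
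$$
\delta(e^N)\lesssim(1+\norm{N})^{-\alpha}\quad\text{for }N\in\nL.
$$

It remains to check that $\ell_P(g)\lesssim1+\norm{N}$ when $u(g)=e^N$. Let $n:=\lfloor\norm{N}\rfloor+1$. For $0\leq j\leq n$ choose $g_j\in P_0$ with $e^{jN/n}\in u(g_j)K$, taking $g_0=\id$ and $g_n=g$. Then $u(g_j^{-1}g_{j+1})\in Ke^{N/n}K^{-1}$ lies in a fixed compact set, so $g_j^{-1}g_{j+1}$ lies in a fixed finite set. Hence $\ell_P(g)\lesssim n$.
\end{proof}

\section{Averaging produces a contracting metric}\label{sec:metric}

We finish the proof of Theorem~\ref{thm:main} by establishing (1)$\implies$(3).

\begin{theorem}\label{thm:metric}
Let $\rho$ be $\Psf_k$-Anosov relative to $\Pc$ and let $X$ be a Groves--Manning cusp space. Then for some $c>0$, Equation~\eqref{eqn:metric} defines a metric which satisfies Equation~\eqref{eqn:dominated} with one constant $C$ for all $\sigma\in\Gc(X)$ and $t\geq0$. In particular, $\rho$ is $\Psf_k$-Anosov relative to $X$.
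\end{theorem}

Fix such $\rho$ and $X$, together with a strongly dynamics-preserving boundary map.

\subsection{Contraction between visits}
For $s\leq t$ in $T(\sigma)$, we abbreviate $\kappa_\sigma(\sigma(s),\sigma(t))$ to $\kappa(s,t)$.

\begin{lemma}\label{lem:visits}
There are $C_1,c>0$ such that $\kappa(s,t)\leq C_1e^{-c(t-s)}$ for all $\sigma\in\Gc(X)$ and all $s\leq t$ in $T(\sigma)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:comparison} there is $L>0$ such that
\begin{equation}\label{eqn:soft}
\log\kappa(s,t)\leq-1\quad\text{whenever }t-s\geq L.
\end{equation}
By Theorem~\ref{thm:peripheral} and Lemma~\ref{lem:GM}(3) there is $a>0$ such that $\delta(\rho(g))\lesssim e^{-a\dist_X(\id,g)}$ for $g\in S\cup\bigcup_{P\in\Pc}P$.

Call $(s,t)$ a \emph{step} if $s\in T(\sigma)$ and $t$ is the first visit time in $[s+L,\infty)$. Given a step, let $r$ be the visit time just before $t$, so that $s\leq r<s+L$. Then $\sigma(s)^{-1}\sigma(r)$ lies in a fixed finite set, and Lemma~\ref{lem:GM}(2) applies to $g:=\sigma(r)^{-1}\sigma(t)$. Proposition~\ref{prop:comparison}(2) and Equation~\eqref{eqn:coarse} give $\kappa(s,t)\lesssim\delta(\rho(g))\lesssim e^{-a(t-r)}$. So there is $b>0$ such that every step satisfies
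$$
\log\kappa(s,t)\leq b-a(t-s).
$$
Adding $b$ times Equation~\eqref{eqn:soft}, we get $\kappa(s,t)\leq e^{-c(t-s)}$ for every step, where $c:=a/(1+b)$.

For general $s\leq t$ in $T(\sigma)$, take successive steps from $s$ until reaching a visit time $t'\in(t-L,t]$. We have $\kappa(t',t)\leq C_0$ since $\delta\leq1$. So Equation~\eqref{eqn:kappa} gives $\kappa(s,t)\leq C_0e^{-c(t'-s)}\leq C_0e^{cL}e^{-c(t-s)}$.
\end{proof}

\subsection{The metric}
Define $\norm{\cdot}_\sigma$ by Equation~\eqref{eqn:metric}, using the constant $c$ of Lemma~\ref{lem:visits}, and put $w(t):=\exp(-e^{\abs{t}})$.

\begin{lemma}\label{lem:is metric}
The family $\norm{\cdot}_\sigma$ is a metric.
\end{lemma}

\begin{proof}
Fix $R>0$ and consider the lines with $\dist_X(\id,\sigma(0))\leq R$. For $t\in T(\sigma)$, Lemma~\ref{lem:GM}(4) gives
$$
\log\norm{\rho(\sigma(t))^{-1}}\lesssim(\abs{t}+R)\,2^{\abs{t}+R}=o\big(e^{\abs{t}}\big).
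$$
As $T(\sigma)$ is $1$-separated, the series converges uniformly over these lines and over bounded $Y,Z$.

Regard the series as a sum over $\gamma\in\Gamma$, where the term of $\gamma$ is zero if $\sigma$ misses $\gamma$. A geodesic line which comes within distance less than one of a vertex passes through it. So the lines through $\gamma$ form an open and closed subset of $\Gc(X)$, on which the time of passage is continuous. Each term is therefore continuous, and hence so is the sum. Since the splitting $\Theta\oplus\Xi$ is continuous, $\norm{\cdot}_\sigma^2$ is a continuous family of Hermitian forms. They are positive definite by Lemma~\ref{lem:GM}(1). They are equivariant because $T(\gamma\sigma)=T(\sigma)$ and $\abs{\rho(\gamma)v}_{\gamma\eta}=\abs{v}_\eta$.
\end{proof}

\subsection{Contraction at all times}

\begin{lemma}\label{lem:average}
Let $T\subset\Rb$ be countable and let $y,z\colon T\to(0,\infty)$ satisfy $y(t)z(s)\leq B\,y(s)z(t)$ for all $s\leq t$ in $T$. Put
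$$
\bar y(\tau):=\sum_{t\in T}w(t-\tau)y(t)\quad\text{and}\quad\bar z(\tau):=\sum_{t\in T}w(t-\tau)z(t).
$$
Then $\bar y(\tau)\,\bar z(0)\leq(1+B)\,\bar y(0)\,\bar z(\tau)$ for all $\tau\geq0$.
\end{lemma}

\begin{proof}
Expand the left side as $\sum_{s,t\in T}w(t-\tau)w(s)\,y(t)z(s)$. Since $\log w$ is concave, the ratio $w(t-\tau)/w(t)$ is non-decreasing in $t$. So for $t\leq s$ we have $w(t-\tau)w(s)\leq w(t)w(s-\tau)$, and these terms add up to at most $\bar y(0)\bar z(\tau)$. For $s<t$ we have $y(t)z(s)\leq By(s)z(t)$, and these terms add up to at most $B\bar y(0)\bar z(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Fix $\sigma\in\Gc(X)$ and non-zero $Y\in\Theta(\sigma)$, $Z\in\Xi(\sigma)$. By Lemma~\ref{lem:visits}, the functions
$$
y(t):=e^{2ct}\abs{Y}_{\sigma(t)}^2\quad\text{and}\quad z(t):=\abs{Z}_{\sigma(t)}^2
$$
on $T(\sigma)$ satisfy the hypothesis of Lemma~\ref{lem:average} with $B=C_1^2$. Since $T(\phi^\tau\sigma)=T(\sigma)-\tau$, Equation~\eqref{eqn:metric} reads
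$$
\norm{Y}_{\phi^\tau\sigma}^2=e^{-2c\tau}\,\bar y(\tau)\quad\text{and}\quad\norm{Z}_{\phi^\tau\sigma}^2=\bar z(\tau).
$$
Therefore, for all $\tau\geq0$,
$$
\frac{\norm{Y}_{\phi^\tau\sigma}}{\norm{Z}_{\phi^\tau\sigma}}\leq\sqrt{1+C_1^2}\;e^{-c\tau}\,\frac{\norm{Y}_\sigma}{\norm{Z}_\sigma}.
$$
This is Equation~\eqref{eqn:dominated}. By Lemma~\ref{lem:is metric} and Observation~\ref{obs:dominated}, $\rho$ is $\Psf_k$-Anosov relative to $X$.
\end{proof}

\end{document}
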